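\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\q{\mathfrak q}
\def\R{\mathbb R}
\def\H{{\mathcal H}}
\def\D{{\mathcal D}_{\mathfrak q}}
\def\e{\mathrm e}

\begin{document}

\title[Nonlocal diffusion on a line with holes]{A short proof of the large time behavior for nonlocal diffusion on a line with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation $\partial_t u=J*u-u$ outside a bounded open subset of the real line, on which $u$ is required to vanish. Cort\'azar, Elgueta, Quir\'os and Wolanski described its solutions for large times, with an error $o((1+|x|)t^{-3/2})$, in terms of a stationary solution and the dipole solution of the heat equation. We give a short, self-contained proof of their theorem. It rests on an interpolation inequality of Landau type, obtained from an explicit stationary barrier. This inequality yields the sharp decay rates. The far field limit then follows by odd reflection, and the same inequality turns it into the near field limit. The kernel need not be smooth, and only the first moment of the initial data has to be finite.
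\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let the \emph{hole} $\H\subset\R$ be an open set, possibly disconnected, such that
\begin{equation}
\label{hyp.H}\tag{$H_\H$}
(-a_0,a_0)\subset\H\subset(-a,a)\quad\text{for some }0<a_0<a<\infty,
\end{equation}
and let $\Omega=\R\setminus\H$. Writing $Lg=J*g-g$, we are interested in the behavior as $t\to\infty$ of the solution to
\begin{equation}
\label{problem}
\partial_t u=Lu\ \text{ in }\Omega\times\R_+,\qquad
u=0\ \text{ in }\H\times\R_+,\qquad u(\cdot,0)=u_0.
\end{equation}
Our assumptions on the kernel and on the initial data are
\begin{equation}
\label{hyp.J}\tag{$H_J$}
\left\{
\begin{array}{l}
J\text{ is bounded, nonnegative, even, and nonincreasing in }\R_+,\\[4pt]
J(x)=0\ \text{ for }|x|\ge d,\qquad \int_\R J=1,
\end{array}
\right.
\end{equation}
\begin{equation}
\label{hyp.u0}\tag{$H_{u_0}$}
u_0\in L^\infty(\R),\qquad u_0=0\ \text{ in }\H,\qquad \int_\R|u_0(x)|(1+|x|)\,dx<\infty.
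\end{equation}

When there is no hole, solutions approach a multiple of the Gaussian
$$
\Gamma_\q(x,t)=(4\pi\q t)^{-1/2}\e^{-x^2/(4\q t)},\qquad \q=\frac12\int_\R J(y)y^2\,dy;
$$
see~\cite{CCR,IR}. The effect of a hole was determined by Cort\'azar, Elgueta, Quir\'os and Wolanski in a series of papers, which cover dimensions $N\ge3$~\cite{CEQW3d}, the half line~\cite{CEQWhalf}, the line~\cite{CEQW} and the plane~\cite{CEQW2d}. On the line all the mass is eventually absorbed, and the limit is built from two objects. The first is the \emph{dipole}
$$
\D(x,t)=\partial_x\Gamma_\q(x,t)=-\frac{x}{2\q t}\Gamma_\q(x,t).
$$
The second is the pair of stationary solutions $\phi_\pm$ determined by
\begin{equation}
\label{stationary}
L\phi_\pm=0\ \text{ in }\Omega,\qquad \phi_\pm=0\ \text{ in }\H,\qquad \sup_{x\in\R}|\phi_\pm(x)-x_\pm|<\infty,
\end{equation}
where $x_\pm=\max\{\pm x,0\}$. Our purpose is to give a short proof of the main result of~\cite{CEQW}, in the following form.

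\begin{teo}
\label{thm:main}
Assume \eqref{hyp.H}, \eqref{hyp.J} and \eqref{hyp.u0}. For each sign, problem~\eqref{stationary} has exactly one solution. Let
$$
\bar M_1^\pm=\int_\R u_0\phi_\pm,\qquad \phi_0=\bar M_1^+\phi_++\bar M_1^-\phi_-.
$$
Then the solution to~\eqref{problem} satisfies
\begin{equation}
\label{main.result}
\sup_{x\in\R}\frac{t^{3/2}}{|x|+1}\left|u(x,t)+2\frac{\phi_0(x)}{x}\D(x,t)\right|\to0\quad\text{as }t\to\infty.
\end{equation}
\end{teo}

In~\cite[Theorem 1.1]{CEQW} it is also assumed that $J\in C^2$, and that $u_0$ is nonnegative and has a finite second moment. For $u_0\ge0$ we have $\bar M_1^\pm\ge0$, by Corollary~\ref{cor:moments} below. Then $\phi_0$ is the only stationary solution at a bounded distance from $\max\{\bar M_1^+x,-\bar M_1^-x\}$, which is how it is defined in that paper.

\medskip

\noindent\emph{Remark. } The integrals defining $\bar M_1^\pm$ extend over the whole line, as in~\cite[Proposition 3.3]{CEQW}. In the statement of~\cite[Theorem 1.1]{CEQW} (we always refer to the arXiv version) they are written over $\R_\pm$. This has to be read as a misprint; see the end of Section~\ref{sect:conservation}.

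\medskip

The proof in~\cite{CEQW} obtains the decay rate of $u$ through an infinite iteration, and refines it near the hole with a parabolic supersolution. The limit in the \emph{far field}, $|x|\sim t^{1/2}$, is found by scaling, compactness and identification of a weak solution. The \emph{near field}, $|x|=o(t^{1/2})$, calls for decay estimates for two derivatives of $\phi_\pm-x_\pm$, two more parabolic barriers, and a matching argument. We know of no other proof. Among related results, the closest is due to Uchiyama~\cite{U}, who treats lattice random walks killed on a finite set. His walks are much more general than the lattice analogues of ours, and he relies on potential theory and on earlier asymptotics for walks killed at one point. For walks on $\R$, the tail of the hitting time of a bounded set was found by Vysotsky~\cite{V}. For the local heat equation, entropy methods give the asymptotic behavior with rates~\cite{CGQ}, but in that case a hole in the line cannot be crossed.

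Our proof is organized around the inequality
\begin{equation}
\label{eq:landau.intro}
\sup_{\R}\frac{|z|}{1+|x|}\le C\Big(\sup_\Omega|z|\Big)^{1/2}\Big(\sup_\Omega|Lz|\Big)^{1/2},
\end{equation}
valid for bounded functions $z$ vanishing in $\H$. It is modeled on Landau's inequality $\|z'\|_\infty^2\le4\|z\|_\infty\|z''\|_\infty$ on the half line~\cite{La}. We denote the approximant in~\eqref{main.result} by
\begin{equation}
\label{eq:def.v}
v(x,t)=-2\frac{\phi_0(x)}x\D(x,t)=\phi_0(x)G(x,t),\qquad G(x,t)=\frac{\Gamma_\q(x,t)}{\q t}.
\end{equation}
In view of~\eqref{eq:landau.intro}, it is enough to show that, uniformly in $\Omega$,
$$
u-v=o(t^{-1}),\qquad Lu=O(t^{-2}),\qquad Lv=O(t^{-2}).
$$
No cancellation between $Lu$ and $Lv$ is needed, and this is why we can do without fine information on $\phi_\pm$. The bound for $Lv$ comes from Taylor's formula. The bound for $Lu$ comes from the spectral theorem and the decay of the mass, itself a consequence of~\eqref{eq:landau.intro}. To estimate $u-v$ we reflect $u|_{\R_+}$ oddly. The reflected function solves the equation in the whole line up to a source located near the hole, and~\eqref{eq:landau.intro} shows that this source is $O(t^{-3/2})$, hence integrable in time.

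Several ingredients are borrowed. From~\cite{CEQW} we take the conservation law, its use to identify the asymptotic moments, and the idea of adding a constant to a barrier to compensate for the jumps over the hole. Symmetrization was used for the half line in~\cite{CEQWhalf}, and the hole is treated as a source term in~\cite{CEQW3d,CEQW}. The Fourier analysis of the Cauchy problem follows~\cite{CCR,IR}, and passing from $L^1$ to $L^\infty$ through $L^2$ is a standard device for symmetric semigroups~\cite{Da}. Everything we need from these works is proved below.

\medskip

\noindent\textsc{Organization of the paper. } In Section~\ref{sect:stationary} we prove~\eqref{eq:landau.intro} and solve~\eqref{stationary}. Section~\ref{sect:conservation} deals with the mass and the first moments, and Section~\ref{sect:size} with the size of $u$ and $Lu$. The far field limit is obtained in Section~\ref{sect:far}, together with the behavior in the very far field. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sect:near}. Hypotheses \eqref{hyp.H}, \eqref{hyp.J} and \eqref{hyp.u0} are in force throughout, and $C$ denotes constants depending at most on $\H$, $J$ and $u_0$.

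\section{The stationary problem}
\label{sect:stationary}

In this section we construct a barrier, and deduce from it both the interpolation inequality and the solvability of~\eqref{stationary}.

All functions are taken to be Borel and defined everywhere, and $\|\cdot\|_\infty$ is the supremum norm. We put $\rho(x)=1+|x|$, and denote by $Z$ the Banach space of bounded functions on $\R$ that vanish in $\H$. If $z$ is locally bounded and vanishes in $\H$, we set
$$
Pz=\chi_\Omega\,(J*z),\qquad Az=z-Pz=-\chi_\Omega Lz.
$$
The operator $P$ preserves order and is a contraction of $Z$. In particular, $\|Az\|_\infty\le2\|z\|_\infty$.

\subsection{An interpolation inequality}

\begin{lema}
\label{lem:barrier}
Let $k=2d\sinh(d)/a_0$, $0<\ep\le1$, and $B_\ep(x)=\chi_\Omega(x)\big(k\ep+1-\e^{-\ep|x|}\big)$. Then
$$
AB_\ep(x)\ge\q\ep^2\e^{-\ep|x|},\qquad x\in\Omega.
$$
\end{lema}

\begin{proof}
Let $x\in\Omega$. The hypotheses are invariant under reflection, so we may assume that $x\ge a_0$. Since $\e^{-\ep|y|}=\e^{-\ep y}-2\sinh(\ep y_-)$ and $J$ is even,
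$$
\begin{aligned}
AB_\ep(x)={}&\underbrace{\e^{-\ep x}\int_\R J(y)\big(\cosh(\ep y)-1\big)\,dy}_{\mathcal I_1}
-\underbrace{2\int_{-d}^0J(x-y)\sinh(\ep|y|)\,dy}_{\mathcal I_2}\\
&+\underbrace{\int_\H J(x-y)\big(k\ep+1-\e^{-\ep|y|}\big)\,dy}_{\mathcal I_3}.
\end{aligned}
$$
From $\cosh s-1\ge s^2/2$ we get $\mathcal I_1\ge\q\ep^2\e^{-\ep x}$. By monotonicity, $J(x-y)\le J(x)$ for $y<0$, and $J(x-y)\ge J(x)$ for $y\in(0,a_0)\subset\H$. As $\sinh(\ep d)\le\ep\sinh d$,
$$
\mathcal I_2\le2\ep d\sinh(d)J(x)=k\ep a_0J(x)\le\mathcal I_3,
$$
and the lemma follows.
\end{proof}

\begin{prop}
\label{prop:landau}
There is a constant $C=C(a_0,J)$ such that
\begin{equation}
\label{eq:landau}
|z(x)|\le C\rho(x)\|z\|_\infty^{1/2}\|Az\|_\infty^{1/2},\qquad z\in Z,\ x\in\R.
\end{equation}
\end{prop}

\begin{proof}
Let $0<\ep\le1$ and $\lambda=\q\ep^2$. By Lemma~\ref{lem:barrier},
$$
(A+\lambda)B_\ep\ge\lambda\e^{-\ep|x|}+\lambda(1-\e^{-\ep|x|})=\lambda\quad\text{in }\Omega.
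$$
Hence $\pm(A+\lambda)z\le\big(\|z\|_\infty+\lambda^{-1}\|Az\|_\infty\big)(A+\lambda)B_\ep$. The operator $A+\lambda$ is invertible in $Z$, and its inverse $\sum_{n\ge0}(1+\lambda)^{-n-1}P^n$ preserves order. Applying it, and using that $B_\ep(x)\le\ep(k+|x|)$, we find
$$
|z(x)|\le(k+|x|)\Big(\ep\|z\|_\infty+\frac{\|Az\|_\infty}{\q\ep}\Big).
$$
If $Az=0$ we let $\ep\to0$. Otherwise we take $\ep^2=\|Az\|_\infty/(2\|z\|_\infty)\le1$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}
\label{prop:stationary}
For each sign, problem~\eqref{stationary} has exactly one solution.
\end{prop}

\begin{proof}
The difference $z$ of two solutions belongs to $Z$ and satisfies $Az=0$. Thus $z=0$, by~\eqref{eq:landau}.

For existence, let $f=A(\chi_\Omega x_\pm)$. Since $L$ annihilates affine functions, $f$ is bounded and vanishes for $|x|\ge a+d$. By Lemma~\ref{lem:barrier}, $|f|\le CAB_1$. Therefore, for every $N$,
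$$
\sum_{n=0}^{N-1}P^n|f|\le C\sum_{n=0}^{N-1}P^n(B_1-PB_1)=C(B_1-P^NB_1)\le CB_1.
$$
So $\psi=\sum_{n\ge0}P^nf$ converges pointwise and belongs to $Z$, and $A\psi=f$ by dominated convergence. The function $\phi_\pm=\chi_\Omega x_\pm-\psi$ solves~\eqref{stationary}.
\end{proof}

\section{Mass decay, conservation law and first moments}
\label{sect:conservation}

We now show that the mass is $O(t^{-1/2})$, and that $\bar M_1^\pm$ are the limits of the first moments of $u$ on the two half lines.

Let $X$ be the Banach space of functions on $\R$ with finite norm $\|g\|_X=\|g\|_\infty+\|\rho g\|_1$. Convolution with $J$ is bounded in $X$, since
\begin{equation}
\label{eq:rho}
\rho(x)\le(1+d)\rho(y)\quad\text{if }|x-y|\le d.
\end{equation}
Problem~\eqref{problem} is the linear differential equation $u'=-Au$, with $A$ bounded both in $L^1(\Omega)$ and in $X\cap Z$. Its unique solution $u(t)=u(\cdot,t)$ thus belongs to $C^1([0,\infty);X)$, and is given by
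\begin{equation}
\label{eq:semigroup}
u(t)=S(t)u_0,\qquad S(t)=\e^{-tA}=\e^{-t}\sum_{n\ge0}\frac{t^n}{n!}P^n.
\end{equation}
Like $P$, the operators $S(t)$ preserve order and are contractions of $Z$ and of $L^2(\Omega)$. Since $J$ is even, Fubini's theorem gives
\begin{equation}
\label{eq:symmetry}
\int_\R(Pg)z=\int_\R g\,Pz\qquad\text{if }g\in X\cap Z\text{ and }z/\rho\in Z,
\end{equation}
and the same identity follows for $A$ and for $S(t)$.

\begin{prop}
\label{prop:mass}
For all $t>0$ we have $\|u(t)\|_1\le Ct^{-1/2}$.
\end{prop}

\begin{proof}
Let $p(t)=S(t)\chi_\Omega$. Then $0\le p\le1$, and $\partial_tp=-S(t)A\chi_\Omega\le0$. The function $z=\int_0^tp(s)\,ds\in Z$ satisfies
$$
tp(t)\le z\le t,\qquad 0\le Az=\chi_\Omega-p(t)\le1.
$$
Hence~\eqref{eq:landau} gives $p(t)\le C\rho\,t^{-1/2}$. By~\eqref{eq:symmetry},
$$
\|u(t)\|_1\le\int_\R S(t)|u_0|=\int_\R|u_0|\,p(t)\le Ct^{-1/2}\|\rho u_0\|_1,
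$$
as claimed.
\end{proof}

\begin{coro}
\label{cor:moments}
Let $M_1^\pm(t)=\int_\R x_\pm u(x,t)\,dx$. Then $|M_1^\pm(t)-\bar M_1^\pm|\le Ct^{-1/2}$ for all $t>0$.
\end{coro}

\begin{proof}
By~\eqref{eq:symmetry}, $\frac d{dt}\int_\R u\phi_\pm=-\int_\R uA\phi_\pm=0$. This is the conservation law $\int_\R u(t)\phi_\pm=\bar M_1^\pm$. Consequently, $|M_1^\pm(t)-\bar M_1^\pm|\le\|\phi_\pm-x_\pm\|_\infty\|u(t)\|_1$.
\end{proof}

\noindent\emph{Remark. } The corollary shows that $\int_\R u_0\phi_\pm\ge0$ for every admissible $u_0\ge0$, so that $\phi_\pm\ge0$. Suppose that $\H=(-a_0,a_0)$, $2a_0<d$, and $J>0$ in $(-d,d)$. In $\Omega$, $\phi_+$ coincides with the continuous function $J*\phi_+$. A zero $x\in\Omega$ of $\phi_+$ would therefore spread to $\Omega\cap(x-d,x+d)$, and then to all of $\Omega$, which is impossible. Thus, a nontrivial $u_0\ge0$ supported in $\R_-$ has $\bar M_1^+>0$, although $\int_{\R_+}u_0\phi_+=0$. This is why the integrals in Theorem~\ref{thm:main} cannot be restricted to half lines.

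\section{Size estimates}
\label{sect:size}

To pass from the mass to pointwise bounds we compare with the Cauchy problem. As in~\cite{CCR}, its solution operator is written as
$$
T(t)g=\e^{tL}g=\e^{-t}g+W(t)*g,\qquad W(t)=\e^{-t}\sum_{n\ge1}\frac{t^n}{n!}J^{*n}.
$$
A term by term comparison with~\eqref{eq:semigroup} shows that
\begin{equation}
\label{eq:domination}
|S(t)z|\le\e^{-t}|z|+W(t)*|z|,\qquad z\in Z.
\end{equation}

With the convention $\widehat g(\xi)=\int_\R\e^{-ix\xi}g(x)\,dx$, we have $\widehat W(\xi,t)=\e^{-t}(\e^{t\widehat J(\xi)}-1)$, where $\widehat J$ is real. The set $E=\{\widehat J\ge1/2\}$ is a compact neighborhood of the origin. The function
$$
\frac{1-\widehat J(\xi)}{\xi^2}=\int_\R J(x)\frac{1-\cos(x\xi)}{\xi^2}\,dx,
$$
extended by the value $\q$ at $\xi=0$, is continuous and positive. Let $c\in(0,\q]$ be its minimum in $E$. Then, using the mean value theorem outside $E$,
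\begin{equation}
\label{eq:W.hat}
0\le\widehat W(\xi,t)\le\e^{-ct\xi^2}\ \text{ if }\xi\in E,\qquad
|\widehat W(\xi,t)|\le t\e^{-t/2}|\widehat J(\xi)|\ \text{ if }\xi\notin E.
\end{equation}
Since $J\in L^2(\R)$, Plancherel's theorem yields
\begin{equation}
\label{eq:W.L2}
\|W(t)\|_2\le Ct^{-1/4},\qquad t>0.
\end{equation}

\begin{teo}
\label{thm:size}
For all $t>0$ and $x\in\R$,
$$
\|u(t)\|_\infty\le Ct^{-1},\qquad\|Au(t)\|_\infty\le Ct^{-2},\qquad|u(x,t)|\le C\rho(x)t^{-3/2}.
$$
\end{teo}

\begin{proof}
We use three times that $u(2t)=S(t)u(t)$. First, by~\eqref{eq:domination}, \eqref{eq:W.L2} and Proposition~\ref{prop:mass},
$$
\|u(2t)\|_2\le\e^{-t}\|u_0\|_2+\|W(t)\|_2\|u(t)\|_1\le Ct^{-3/4}.
$$
Next, $P$ is a symmetric contraction of $L^2(\Omega)$, so $A$ is self-adjoint and nonnegative there. As $s\e^{-ts}\le t^{-1}$ for $s\ge0$, the spectral theorem gives
$$
\|Au(2t)\|_2\le t^{-1}\|u(t)\|_2\le Ct^{-7/4}.
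$$
Finally, $A$ commutes with $S(t)$. Hence~\eqref{eq:domination} and the Cauchy--Schwarz inequality give, for $j=0,1$,
$$
\|A^ju(2t)\|_\infty\le2\e^{-t}\|u_0\|_\infty+\|W(t)\|_2\|A^ju(t)\|_2\le Ct^{-1-j}.
$$
These are the first two estimates. The third follows from them and~\eqref{eq:landau}.
\end{proof}

\section{Far field limit}
\label{sect:far}

Our next aim is to show that $u-v=o(t^{-1})$ uniformly in $\R$. We begin with the odd solutions of the Cauchy problem.

\begin{lema}
\label{lem:odd}
Let $g\in X$ be odd, and $m=\int_0^\infty xg(x)\,dx$. Then, with $C=C(J)$,
$$
\|T(t)g\|_\infty\le\frac{C\|g\|_X}{1+t}\quad\text{for }t\ge0,\qquad
\lim_{t\to\infty}t\,\|T(t)g+2m\D(t)\|_\infty=0.
$$
\end{lema}

\begin{proof}
Since $\widehat g(\xi)=-2i\int_0^\infty g(x)\sin(x\xi)\,dx$, we have $|\widehat g(\xi)|\le|\xi|\,\|g\|_X$, and $\widehat g(\xi)/\xi\to-2im$ as $\xi\to0$. Moreover, $\|\widehat J\,\widehat g\|_1\le2\pi\|J\|_2\|g\|_2\le C\|g\|_X$. By Fourier inversion and~\eqref{eq:W.hat},
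$$
\Big|T(t)g(x)-\frac1{2\pi}\int_E\e^{ix\xi}\,\widehat W(\xi,t)\widehat g(\xi)\,d\xi\Big|\le C(1+t)\e^{-t/2}\|g\|_X.
$$
The first assertion follows, because $\int_E|\xi|\e^{-ct\xi^2}\,d\xi\le C/(1+t)$.

The Fourier transform of $\D(t)$ is $i\xi\e^{-\q t\xi^2}$. Hence, after the change of variables $\xi=\eta t^{-1/2}$,
$$
t\,\|T(t)g+2m\D(t)\|_\infty\le\int_\R\Big|t^{1/2}\big(\chi_E\widehat W(t)\,\widehat g\,\big)(\eta t^{-1/2})+2im\eta\,\e^{-\q\eta^2}\Big|\,d\eta+o(1).
$$
The integrand tends to zero pointwise, since $t\big(1-\widehat J(\eta t^{-1/2})\big)\to\q\eta^2$, and it is bounded by $2\|g\|_X|\eta|\e^{-c\eta^2}$. We conclude by dominated convergence.
\end{proof}

\begin{teo}
\label{thm:far}
Let $v$ be given by~\eqref{eq:def.v}. Then $t\,\|u(t)-v(t)\|_\infty\to0$ as $t\to\infty$.
\end{teo}

\begin{proof}
Both functions vanish at $x=0$, and by reflection it suffices to consider $x>0$. Let
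$$
U(x,t)=\operatorname{sign}(x)\,u(|x|,t),\qquad f=\partial_tU-LU.
$$
Then $U\in C^1([0,\infty);X)$, and $U$ and $f$ are odd in $x$. If $x\ge a+d$, then $x\in\Omega$ and $U=u$ in $[x-d,x+d]$, so $f(x,t)=0$. If $|x|<a+d$, both $|\partial_tU(x,t)|$ and $|LU(x,t)|$ are at most $2\sup_{|y|\le a+2d}|u(y,t)|$. Therefore, by Theorem~\ref{thm:size},
$$
\|f(t)\|_X\le Ct^{-3/2}.
$$

Fix $\tau\ge1$ and let $t\ge2\tau$. By the variation of constants formula,
$$
U(t)=\underbrace{T(t-\tau)U(\tau)}_{\mathcal I_1}+\underbrace{\int_\tau^tT(t-s)f(s)\,ds}_{\mathcal I_2}.
$$
Using the first part of Lemma~\ref{lem:odd}, and splitting the integral at $s=t/2$, we get
$$
\|\mathcal I_2\|_\infty\le C\int_\tau^t\frac{s^{-3/2}}{1+t-s}\,ds\le C\tau^{-1/2}t^{-1}+Ct^{-3/2}\log(1+t).
$$
Since $\|\D(t-\tau)-\D(t)\|_\infty\le C\tau t^{-2}$, the second part of the lemma gives
$$
t\,\|\mathcal I_1+2M_1^+(\tau)\D(t)\|_\infty\to0\quad\text{as }t\to\infty.
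$$
Now, $\|\D(t)\|_\infty\le Ct^{-1}$, and $|M_1^+(\tau)-\bar M_1^+|\le C\tau^{-1/2}$ by Corollary~\ref{cor:moments}. Altogether,
$$
\limsup_{t\to\infty}t\,\|U(t)+2\bar M_1^+\D(t)\|_\infty\le C\tau^{-1/2},
$$
with $C$ independent of $\tau$. Hence the left-hand side is zero. It remains to notice that for $x>0$ we have $U=u$ and
$$
|v(x,t)+2\bar M_1^+\D(x,t)|=|\phi_0(x)-\bar M_1^+x|\,G(x,t)\le Ct^{-3/2},
$$
by~\eqref{stationary}.
\end{proof}

\noindent\emph{Remark. } Since $|v(x,t)|\le C\rho(x)t^{-3/2}\e^{-x^2/(4\q t)}$, Theorem~\ref{thm:far} also shows that $u=o(t^{-1})$ uniformly in the \emph{very far field}, $|x|\ge h(t)t^{1/2}$ with $h(t)\to\infty$. This is~\cite[Theorem 8.1]{CEQW}.

\section{Near field limit and global approximant}
\label{sect:near}

Only a bound for $Av$ is missing in order to apply the interpolation inequality to $u-v$.

\begin{lema}
\label{lem:v}
For $t\ge1$ we have $v(t)\in Z$ and $\|Av(t)\|_\infty\le Ct^{-2}$.
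\end{lema}

\begin{proof}
By~\eqref{stationary}, $\phi_0$ is the sum of a Lipschitz function and a bounded one. Hence $|\phi_0|\le C\rho$, so that $v(t)\in Z$, and $|\phi_0(y)-\phi_0(x)|\le C$ for $|x-y|\le d$. If $x\in\Omega$, then $L\phi_0(x)=0$, and therefore
$$
Lv(x,t)=\phi_0(x)LG(x,t)+\int_\R J(x-y)\big(\phi_0(y)-\phi_0(x)\big)\big(G(y,t)-G(x,t)\big)\,dy.
$$
As $J$ is even, Taylor's formula gives $|LG(x,t)|\le\q\sup_{|y-x|\le d}|\partial_x^2G(y,t)|$. Using~\eqref{eq:rho}, we arrive at
$$
\|Av(t)\|_\infty\le C\|\rho\,\partial_x^2G(t)\|_\infty+C\|\partial_xG(t)\|_\infty.
$$
Both terms are at most $Ct^{-2}$ for $t\ge1$, because $G(x,t)=t^{-3/2}G(xt^{-1/2},1)$ and $G(\cdot,1)$ is a Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about~\eqref{stationary} is Proposition~\ref{prop:stationary}. We apply Proposition~\ref{prop:landau} to $z=u(t)-v(t)$, $t\ge1$, and obtain
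$$
\sup_{x\in\R}\frac{t^{3/2}}{|x|+1}|u(x,t)-v(x,t)|\le C\Big(t\,\|u(t)-v(t)\|_\infty\Big)^{1/2}\Big(t^2\|Au(t)\|_\infty+t^2\|Av(t)\|_\infty\Big)^{1/2}.
$$
The last factor is bounded, by Theorem~\ref{thm:size} and Lemma~\ref{lem:v}. The one before it tends to zero, by Theorem~\ref{thm:far}. This proves~\eqref{main.result}.
\end{proof}

\end{document}
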